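\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Conjugacy of ultragraph edge shift spaces and their C*-algebras:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Gon\c{c}alves and Royer: for ultragraphs
without sinks that satisfy Condition (RFUM), a length-preserving conjugacy of
the edge shift spaces induces an isomorphism of the C*-algebras that respects
the gauge actions and the diagonal subalgebras. We let each algebra act on
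$\ell^2(X\times\Z)$, where $X$ is its shift space, and we show that the unitary
given by the conjugacy carries one algebra onto the other. No crossed product
or groupoid is needed.
\end{abstract}

\section{Introduction}

A one-sided shift of finite type can be presented by many different matrices.
Cuntz and Krieger showed that their C*-algebra does not depend on the
presentation: conjugate one-sided shifts give isomorphic algebras, see
\cite[Proposition~2.17]{CK}. Over an infinite alphabet the space of infinite
paths need not be locally compact, and one usually enlarges it by certain
finite paths. Ott, Tomforde and Willis \cite{OTW} did so for directed graphs
and proved that graph C*-algebras are invariants of the resulting edge shifts.

Ultragraphs, introduced by Tomforde \cite{Tom}, allow the range of an edge to
be a set of vertices, and their C*-algebras include both graph algebras and
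Exel--Laca algebras. Gon\c{c}alves and Royer \cite{GR} attached a shift space
$X$ to every ultragraph $\GG$ without sinks. Their main result,
\cite[Theorem~5.2]{GR}, says that under a finiteness hypothesis called (RFUM)
the algebra $C^*(\GG)$, with its gauge action and its diagonal, is invariant
under conjugacies of $X$ that preserve length. They first identify $C^*(\GG)$
with a partial crossed product of $C_0(X)$ by a free group. They then construct
a family of generators for one ultragraph inside the crossed product of the
other, verify its relations, and prove that the resulting homomorphism is
bijective.

Later work gives a second proof. The algebra $C^*(\GG)$ is the C*-algebra of
the Deaconu--Renault groupoid of the shift, and a conjugacy induces an
isomorphism of groupoids. See Tasca and Gon\c{c}alves
\cite[Theorem~6.27]{TG}, and also \cite{ABCE,CRST}; these papers obtain
converse results as well. In this approach the work lies in establishing the
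groupoid model, which is derived from the partial crossed product in \cite{TG}
and from the theory of labelled spaces in \cite{CGW}.

Our purpose is to show that neither model is needed. We represent $C^*(\GG)$
faithfully on $\ell^2(X\times\Z)$, so that a conjugacy $\phi$ gives a unitary
$U$ between the two Hilbert spaces. If $S_e$ is the operator that prefixes the
edge $e$, and $D_e$ is the set of points beginning with $e$, then
\[
 US_eU^*=P_{\phi(D_e)}\sum_{a\in F}S_a ,
\]
where $F$ is a finite set of edges and $P_{\phi(D_e)}$ is a projection in the
diagonal. The theorem follows from this identity. Conjugation by $U$ is
automatically an injective $*$-homomorphism, so the transported generators
have no relations left to check, and surjectivity follows by symmetry. The
only topological input is that cylinders are compact and open. In particular
we never identify the diagonal with $C_0(X)$, and we do not use that $X$ is
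Hausdorff or that the shift is a local homeomorphism. The one result we quote
is Tomforde's gauge-invariant uniqueness theorem, which is also used in
\cite{GR}.

The ingredients have precedents. The closest is the work of Matsumoto
\cite{Mat} on orbit equivalence of finite Markov shifts, where an isomorphism
of Cuntz--Krieger algebras is implemented by the unitary that permutes the
basis of $\ell^2(X)$. Our representation comes from a branching system in the
sense of Gon\c{c}alves, Li and Royer \cite{GLR}. Adding a coordinate in $\Z$ to
make such a representation faithful is a standard device; compare Carlsen and
Silvestrov \cite{CS} for subshifts over finite alphabets. The facts in
Section~3 have counterparts in \cite{GR}, and we prove them here from the
definitions. What we contribute is the short route from these ingredients to
the theorem.

Section~2 fixes notation. In Section~3 we recall the shift space and prove that
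its cylinders are compact. The representation is constructed in Section~4, and
the theorem is proved in Section~5.

\section{Conventions and notation}

The definitions in this section are taken from \cite{Tom} and \cite{GR}.

\begin{definition}
An \emph{ultragraph} $\GG=(G^0,\GG^1,r,s)$ has a countable set $G^0$ of
vertices and a countable set $\GG^1$ of edges. Each edge $e$ has a source
$s(e)\in G^0$ and a nonempty range $r(e)\subseteq G^0$. We write $\GG^0$ for
the family of subsets of $G^0$ generated, under finite unions and
intersections, by $\emptyset$, the singletons and the ranges of edges.
\end{definition}

\begin{definition}\label{algebra}
The C*-algebra $C^*(\GG)$ is universal for projections $p_A$, $A\in\GG^0$, and
partial isometries $s_e$, $e\in\GG^1$, with mutually orthogonal ranges, such
that
\begin{enumerate}
\item $p_\emptyset=0$, $p_{A\cap B}=p_Ap_B$ and
      $p_{A\cup B}=p_A+p_B-p_{A\cap B}$;
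\item $s_e^*s_e=p_{r(e)}$;
\item $s_es_e^*\le p_{\{s(e)\}}$;
\item $p_{\{v\}}=\sum_{s(e)=v}s_es_e^*$ if $s^{-1}(v)$ is finite and nonempty.
\end{enumerate}
\end{definition}

The \emph{gauge action} is the strongly continuous action $\gamma$ of the
circle $\T$ given by $\gamma_z(s_e)=zs_e$ and $\gamma_z(p_A)=p_A$. The
\emph{diagonal} $\DD(\GG)$ is the C*-subalgebra generated by the elements
\begin{equation}\label{diag}
 s_{e_1}\cdots s_{e_n}\,p_A\,s_{e_n}^*\cdots s_{e_1}^*,
 \qquad n\ge0,\quad e_i\in\GG^1,\quad A\in\GG^0 .
\end{equation}

\begin{theorem}[{\cite[Theorem~6.8]{Tom}}]\label{giut}
Let $\pi$ be a $*$-homomorphism from $C^*(\GG)$ to a C*-algebra $\mathcal B$,
with $\pi(p_A)\ne0$ for every nonempty $A\in\GG^0$. If $\mathcal B$ carries a
strongly continuous action $\beta$ of $\T$ such that
$\beta_z\circ\pi=\pi\circ\gamma_z$ for all $z$, then $\pi$ is injective.
\end{theorem}

\subsection{Paths and emitters}

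A \emph{path} is a finite or infinite sequence of edges $e_1e_2\ldots$ with
$s(e_{i+1})\in r(e_i)$. The range $r(\alpha)$ of a finite path $\alpha$ is the
range of its last edge. We allow the empty path, whose range is $G^0$. A
\emph{sink} is a vertex that is not the source of any edge.

For $A\in\GG^0$ put $\varepsilon(A)=\{e\in\GG^1:s(e)\in A\}$. We call $A$ a
\emph{finite} or an \emph{infinite emitter} according to the cardinality of
$\varepsilon(A)$. An infinite emitter is \emph{minimal} if no proper subset of
it in $\GG^0$ is an infinite emitter. The letter $M$ always denotes a minimal
infinite emitter. Since $M\cap B\in\GG^0$ for every $B\in\GG^0$, minimality
gives the following alternative:
\begin{equation}\label{alt}
 M\subseteq B\qquad\text{or}\qquad M\cap B\text{ is a finite emitter.}
\end{equation}

\noindent{\bf Condition (RFUM):} The range of every edge is a finite union of
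singletons and minimal infinite emitters.

\section{The shift space of an ultragraph}

\noindent{\bf Standing assumption:} Every ultragraph below satisfies (RFUM) and
has no sinks.

\subsection{The space and its cylinders}

The points of $X$ are the infinite paths and the words $\alpha M$, where
$\alpha$ is a finite path and $M\subseteq r(\alpha)$. (In \cite{GR} the word
$\alpha M$ is written $(\alpha,M)$, or $(M,M)$ if $\alpha$ is empty.) The
\emph{length} $|x|$ of a point or a path is its number of edges, and $x_i$
denotes its $i$th edge. For $A\in\GG^0$ let
\[
 X_A=\{x\in X:|x|\ge1,\ s(x_1)\in A\}\cup\{M:M\subseteq A\}.
\]
Given a finite path $\alpha$ and $A\in\GG^0$ with $A\subseteq r(\alpha)$, define
the \emph{cylinder}
\[
 D_{(\alpha,A)}=\{\alpha x:x\in X_A\}\subseteq X .
\]
If $\alpha$ is empty, this is $X_A$. If $|\alpha|\ge1$, then
$D_\alpha=D_{(\alpha,r(\alpha))}$ is the set of all points that begin with
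$\alpha$. The topology of $X$ is generated by the \emph{basic sets}, which are
the cylinders $D_{(\alpha,A)}$ with $|\alpha|\ge1$ and the sets
\[
 D_{(\alpha,M),F}=D_{(\alpha,M)}\setminus\bigcup_{e\in F}D_{\alpha e},
 \qquad \alpha M\in X,\quad F\subseteq\varepsilon(M)\text{ finite}.
\]

\begin{lemma}\label{nbhd}
Let $V\subseteq X$ be open and $x\in V$. If $x$ is infinite, then
$D_{x_1\ldots x_n}\subseteq V$ for all large $n$. If $x=\alpha M$, then
$D_{(\alpha,M),F}\subseteq V$ for some finite $F\subseteq\varepsilon(M)$. In
particular, $V$ is a union of basic sets.
\end{lemma}

\begin{proof}
Both conclusions pass to finite intersections and to larger sets, so we may
assume that $V$ is basic. Write
$V=D_{(\beta,B)}\setminus\bigcup_{e\in E}D_{\beta e}$, with
$E\subseteq\varepsilon(B)$ finite and possibly empty. If $|x|>|\beta|$, then
$V$ contains every point with the same first $|\beta|+1$ edges as $x$, and the
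conclusion follows. Otherwise $x=\beta M$ with $M\subseteq B$, and we take
$F=E\cap\varepsilon(M)$.
\end{proof}

\begin{lemma}\label{sets}
Let $A,B\in\GG^0$.
\begin{enumerate}[(a)]
\item $X_{A\cap B}=X_A\cap X_B$ and $X_{A\cup B}=X_A\cup X_B$.
\item If $A$ is a finite emitter, then
      $X_A=\bigsqcup_{e\in\varepsilon(A)}D_e$.
\item There are $M_1,\ldots,M_k\subseteq A$, with $k\ge0$, and a finite set
      $E\subseteq\varepsilon(A)$ such that, for every finite path $\alpha$ with
      $A\subseteq r(\alpha)$,
\begin{equation}\label{dec}
 D_{(\alpha,A)}=\bigcup_{i=1}^kD_{(\alpha,M_i)}\ \cup\
 \bigcup_{e\in E}D_{\alpha e}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) we only need to see that $M\subseteq A\cup B$ implies $M\subseteq A$ or
$M\subseteq B$. This follows from \eqref{alt}, since $M\cap A$ and $M\cap B$
cannot both be finite emitters. Part (b) holds because a finite emitter
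contains no infinite emitter.

For (c), call a member of $\GG^0$ a \emph{piece} if it is a finite emitter or a
minimal infinite emitter. Singletons are pieces, and by \eqref{alt} the
intersection of two pieces is a piece. So the finite unions of pieces form a
family that is closed under finite unions and intersections and, by (RFUM),
contains every $r(e)$. This family is therefore all of $\GG^0$. Now write $A$
as a finite union of pieces, apply (a) and (b) to $X_A$, and prefix $\alpha$.
\end{proof}

The next proof is the usual argument for K\"onig's lemma.

\begin{proposition}\label{compact}
Every cylinder is open and compact.
\end{proposition}

\begin{proof}
The sets on the right of \eqref{dec} are basic, so cylinders are open. Fix an
open cover $\mathcal U$ of a cylinder $C$, and call a subset of $C$
\emph{small} if finitely many members of $\mathcal U$ cover it.

Consider a cylinder $D_{(\alpha,A)}\subseteq C$, written as in \eqref{dec}.
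Each point $\alpha M_i$ lies in a member of $\mathcal U$. By Lemma~\ref{nbhd},
that member covers $D_{(\alpha,M_i)}$ outside finitely many sets
$D_{\alpha e}$ with $e\in\varepsilon(M_i)$. Hence $D_{(\alpha,A)}$ is the union
of a small set and finitely many cylinders $D_{\alpha e}$ with
$e\in\varepsilon(A)$. If $D_{(\alpha,A)}$ is not small, then one of these
cylinders is not small.

Suppose that $C$ is not small. Repeating this step, we obtain an infinite path
$x\in C$ such that, for all large $n$, the cylinder $D_{x_1\ldots x_n}$ is not
small. But by Lemma~\ref{nbhd} these cylinders eventually lie in a single
member of $\mathcal U$, a contradiction.
\end{proof}

\subsection{The shift map and conjugacies}

The \emph{shift map} $\sigma:X\to X$ deletes the first edge of a point of
positive length and fixes the points of length zero. The sets $D_e$,
$e\in\GG^1$, partition the points of positive length, and $\sigma$ maps $D_e$
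bijectively onto $X_{r(e)}$, with inverse $x\mapsto ex$.

\begin{definition}
A \emph{conjugacy} between ultragraph shift spaces $X$ and $Y$ is a
homeomorphism $\phi:X\to Y$ with $\phi\circ\sigma=\sigma\circ\phi$. It
\emph{preserves length} if $|\phi(x)|=|x|$ for every $x\in X$.
\end{definition}

\section{Ultragraph C*-algebras as concrete operator algebras}

Let $\{\delta_{(x,n)}\}$ be the standard orthonormal basis of
$\ell^2(X\times\Z)$. For $K\subseteq X$, $z\in\T$ and $e\in\GG^1$, define a
projection $P_K$, a unitary $W_z$ and a partial isometry $S_e$ by
\begin{gather*}
 P_K\delta_{(x,n)}=1_K(x)\,\delta_{(x,n)},\qquad
 W_z\delta_{(x,n)}=z^n\delta_{(x,n)},\\
 S_e\delta_{(x,n)}=
 \begin{cases}
  \delta_{(ex,n+1)}&\text{if }x\in X_{r(e)},\\
  0&\text{otherwise.}
 \end{cases}
\end{gather*}
The adjoint of $S_e$ is given by
\begin{equation}\label{adjoint}
 S_e^*\delta_{(x,n)}=1_{D_e}(x)\,\delta_{(\sigma(x),n-1)} .
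\end{equation}

\begin{proposition}\label{rep}
There is a faithful representation $\pi$ of $C^*(\GG)$ on $\ell^2(X\times\Z)$
with $\pi(s_e)=S_e$ and $\pi(p_A)=P_{X_A}$. Moreover:
\begin{enumerate}[(a)]
\item $\pi(\gamma_z(b))=W_z\pi(b)W_z^*$ for all $b\in C^*(\GG)$ and $z\in\T$;
\item $\pi(\DD(\GG))$ is the C*-algebra generated by the projections $P_K$ with
      $K\subseteq X$ compact and open.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $S_e^*S_e=P_{X_{r(e)}}$ and $S_eS_e^*=P_{D_e}$, and the sets $D_e$ are
disjoint, with $D_e\subseteq X_{\{s(e)\}}$. This gives the orthogonality of the
ranges and relations 2 and 3 of Definition~\ref{algebra}. Relations 1 and 4
follow from $X_\emptyset=\emptyset$ and Lemma~\ref{sets}(a) and (b). So $\pi$
exists.

Part (a) holds because $W_zS_eW_z^*=zS_e$ and $W_z$ commutes with each $P_K$.
It shows that conjugation by $W_z$ defines an action of $\T$ on
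$\pi(C^*(\GG))$, which is strongly continuous because $\gamma$ is. As there are
no sinks, an infinite path starts at every vertex, so $P_{X_A}\ne0$ whenever
$A\ne\emptyset$. By Theorem~\ref{giut}, $\pi$ is faithful.

For (b), note that $\pi$ sends the element \eqref{diag} to
$P_{D_{(\alpha,A\cap r(\alpha))}}$ if $\alpha=e_1\ldots e_n$ is a path, and to
$0$ otherwise. Thus $\pi(\DD(\GG))$ is generated by the projections of the
cylinders, which are compact and open by Proposition~\ref{compact}. Conversely,
the sets $K$ with $P_K\in\pi(\DD(\GG))$ are closed under differences and finite
unions, so they include the basic sets. By Lemma~\ref{nbhd}, every compact open
set is a finite union of basic sets.
\end{proof}

\section{Invariance under shift conjugacy}

We are ready to prove the theorem of Gon\c{c}alves and Royer
\cite[Theorem~5.2]{GR}.

\begin{theorem}\label{main}
Let $X$ and $Y$ be the shift spaces of ultragraphs $\GG_1$ and $\GG_2$ that
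satisfy (RFUM) and have no sinks. If there is a conjugacy $\phi:X\to Y$ that
preserves length, then there is a $*$-isomorphism
$\Phi:C^*(\GG_1)\to C^*(\GG_2)$ that intertwines the gauge actions and
satisfies $\Phi(\DD(\GG_1))=\DD(\GG_2)$.
\end{theorem}

\begin{proof}
Using Proposition~\ref{rep}, regard $C^*(\GG_1)$ and $C^*(\GG_2)$ as algebras
of operators on $\ell^2(X\times\Z)$ and $\ell^2(Y\times\Z)$. Define a unitary
$U$ between these spaces by
\[
 U\delta_{(x,n)}=\delta_{(\phi(x),n)} .
\]
Then $UP_KU^*=P_{\phi(K)}$ for every $K\subseteq X$. Since $\phi$ is a
homeomorphism, Proposition~\ref{rep}(b) gives
\begin{equation}\label{diagonals}
 U\,\DD(\GG_1)\,U^*=\DD(\GG_2).
\end{equation}

Fix $e\in\GG_1^1$ and put $K=\phi(D_e)$. By Proposition~\ref{compact}, $K$ is
compact and open, so $P_K\in\DD(\GG_2)$. Since $\phi$ preserves length, $K$ is
covered by the disjoint open sets $D_a$, $a\in\GG_2^1$, and hence by those with
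$a$ in some finite set $F$. From \eqref{adjoint} and
$\phi\circ\sigma\circ\phi^{-1}=\sigma$ we get, for all $(y,n)\in Y\times\Z$,
\[
 US_e^*U^*\delta_{(y,n)}
 =1_K(y)\,\delta_{(\sigma(y),n-1)}
 =\sum_{a\in F}S_a^*P_K\,\delta_{(y,n)} .
\]
Taking adjoints,
\begin{equation}\label{key}
 US_eU^*=P_K\sum_{a\in F}S_a\ \in\ C^*(\GG_2).
\end{equation}

The algebra $C^*(\GG_1)$ is generated by $\DD(\GG_1)$ and the operators $S_e$,
so \eqref{diagonals} and \eqref{key} show that
$UC^*(\GG_1)U^*\subseteq C^*(\GG_2)$. The same argument for $\phi^{-1}$, whose
unitary is $U^*$, gives the reverse inclusion. Hence $\Phi(b)=UbU^*$ is a
$*$-isomorphism of $C^*(\GG_1)$ onto $C^*(\GG_2)$. It maps $\DD(\GG_1)$ onto
$\DD(\GG_2)$ by \eqref{diagonals}. Since $UW_z=W_zU$, it intertwines the gauge
actions by Proposition~\ref{rep}(a).
\end{proof}

\begin{remark}
By \eqref{key} and $UP_{X_A}U^*=P_{\phi(X_A)}$, the map $\Phi$ agrees on
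generators with the isomorphism constructed in \cite{GR}. The description
$\Phi(b)=UbU^*$ makes it clear that $\phi\mapsto\Phi$ respects composition.
\end{remark}

\begin{remark}
The theorem remains true if only $n\ge1$ is allowed in \eqref{diag}. Indeed,
the proof of Proposition~\ref{rep}(b) shows that this smaller algebra is
generated by the $P_K$ with $K$ compact, open and free of points of length
zero, and $\phi$ and $\phi^{-1}$ preserve this class of sets.
\end{remark}

\end{document}
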